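# Entangled logical qubits with a threshold: two surface codes in one heavy-hex patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heavy-hex lattice has room for two error-correcting codes on the same patch, where a transversal CX gate can entangle them. The existing scheme of this kind pairs a surface code with a Bacon-Shor code and has no threshold. We show that both codes can be surface codes, at a lower gate count. Two distance-$d$ codes fit on $5d^2-3$ qubits. A stabilizer round for both takes nine time steps and fewer than $15d^2$ nearest-neighbour CX gates, compared with about $32d^2$ before. We prove that the circuit distance is exactly $d$, including transversal gates, and that below a constant error rate matching gives a logical Bell pair whose infidelity falls exponentially in $d$. The eleven-gate circuit at the core of the round is optimal for its task. A variant with one measurement layer per round uses fewer than $24d^2$ gates. All results are analytical.

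## I. Introduction

A scalable logical entangling gate needs a threshold, so that larger codes make it more reliable. It should also be cheap in qubits and time. Planar superconducting processors usually entangle logical qubits by lattice surgery [1–3], which takes of order $d$ stabilizer rounds. A transversal CX has constant depth, but the two codes must lie on top of each other. Proposals for stacking surface codes use resources such as shuttling loops [4] or multi-qubit registers [5].

Hetényi and Wootton showed that the heavy-hex lattice allows stacking with fixed nearest-neighbour couplers [6]. They ran the 3CX surface code [7] on the vertex qubits and a Bacon-Shor code on the link qubits, and entangled the two on hardware. Their protocol has two costs. The Bacon-Shor code has no threshold, so the Bell pair has only pseudo-thresholds. Moreover, each CX within one code must bridge a qubit of the other, which takes four native gates.

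Other heavy-hex schemes have a threshold but hold one logical qubit per patch. The surface-code embeddings of Refs. [8, 9] use about $5d^2$ qubits and six or seven time steps per round. The dynamic compass code halves this footprint and is entangled by lattice surgery [3, 10]. A rotated surface code also fits in the smaller footprint, but its effective distance drops to $\lceil d/2\rceil$ in one basis [11].

Here we fit two full-distance surface codes into the footprint of one. To our knowledge, this is the first heavy-hex scheme with both a threshold and a transversal CX on native couplers (Table I). The idea is to stop assigning each code its own physical qubits. A vertex qubit and a neighbouring link qubit jointly hold one qubit of each code, in a basis that changes during the round. No gates are then spent on keeping the codes apart.

| Scheme | Qubits per logical qubit | Threshold | Logical CX | CX gates per round, both codes |
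|---|---|---|---|---|
| Surface code [8, 9] | $5d^2$ | numerical | lattice surgery | – |
| Dynamic compass code [10] | $2.5d^2$ | numerical | lattice surgery | – |
| 3CX and Bacon-Shor [6] | $2.5d^2$ | none | transversal | $32d^2$ |
| This work, Sec. II | $2.5d^2$ | proved | transversal | $15d^2$ |
| This work, App. C | $2.5d^2$ | proved | transversal | $24d^2$ |

*Table I. Heavy-hex schemes to leading order in $d$. Ref. [6] also reports a saving of roughly 20% from transpilation. Both of our counts remain lower after that saving.*

Several ingredients are known. The patch, its extra boundary qubits and the alternation between rows of checks come from the hexagonal circuit of Ref. [7]. Measuring the folded checks with link ancillas comes from Refs. [7, 8]. Decoding each observable on a graph that follows it through transversal gates is due to Refs. [12, 13], and the threshold proof uses the path counting of Refs. [14, 15]. The new parts are the joint circuit for two codes, its optimality, and the proof that mixing the codes preserves both the distance and the matching structure.

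Section II constructs the stabilizer round, and Sec. III describes logical operations and detectors. Section IV proves the distance and the threshold, which Sec. V applies to the Bell pair. The appendices contain the fault analysis, the optimality proof and the variant with one measurement layer.

## II. Two surface codes on the heavy-hex lattice

### A. Layout and checks

Fix $d\ge2$. Congruences are modulo 2 unless stated otherwise. Draw the hexagonal lattice as a brick wall on $\mathbb Z^2$. All vertical edges are present and form *chains*. The horizontal edge from $(x,y)$ to $(x+1,y)$ is present when $x+y\equiv d$, and we call it a *rung*. The heavy-hex lattice has a qubit on each vertex and each edge.

*Sites.* The site $(x,y)$ consists of the vertex qubit $V$ at that point and the link qubit $L$ directly above it. We use:

- the *core* sites, with $|x|+|y|\le d-1$;
- the *pads* $(|y|-d,\,y)$ for $1\le|y|\le d-1$, called upper if $y>0$ and lower if $y<0$.

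These $2d^2-1$ sites are joined by $d^2-1$ rungs, whose link qubits serve as ancillas. The total is $5d^2-3$ qubits.

*Checks.* The plaquette $P(x,y)=\{x,x+1\}\times\{y,y+1\}$ lies in row $y$. It has type $X$ if $x+y\equiv d$ and type $Z$ otherwise. A check applies the Pauli operator of its type to those corners that are sites. The checks are:

- all plaquettes with at least three core corners;
- $P(x-1,y)$ for each upper pad $(x,y)$, which is $Z$ on that pad alone;
- $P(x-1,y-1)$ for each lower pad $(x,y)$, which is $X$ on that pad alone.

With one qubit per site, this is the unrotated distance-$d$ surface code on the core, together with pads fixed in $|0\rangle$ or $|+\rangle$.

The pads supply the missing corners of the north-west plaquettes (type $Z$) and south-west plaquettes (type $X$). North-east plaquettes have type $X$ and lack only a top corner. South-east plaquettes have type $Z$ and lack only a bottom corner. Hence, apart from the pad checks, every $X$ check has a rung as its bottom edge and every $Z$ check has a rung as its top edge.

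*Logical operators.* Let $m\in\{-(d-1),-(d-3),\dots,d-1\}$. Each of the $d$ core lines $x+y=m$ supports a logical $Z$, and each of the $d$ core lines $x-y=m$ supports a logical $X$. Neighbouring lines differ by the product of the checks between them and one pad check. Every site on these lines has $x+y\equiv d-1$. We will use the following consequence.

> **(L)** Of two nearest-neighbour sites in $\mathbb Z^2$, at most one lies on a logical line.

### B. Frames

Each site holds one qubit of each of two copies of this code. Write $\xi_1,\xi_2\in\mathbb F_2$ for their computational-basis values. A *frame* is an invertible linear map from $(\xi_1,\xi_2)$ to the values of $(V,L)$.

Rounds are numbered $t=0,\dots,T-1$. *Boundary* $t$ is the moment before round $t$, and boundary $T$ follows the last round. At boundary $t$, the frame in row $y$ is set by $j=y-t \bmod 4$:

| $j$ | 0 | 1 | 2 | 3 |
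|---|---|---|---|---|
| $(V,L)$ | $(\xi_1,\xi_2)$ | $(\xi_2,\xi_1+\xi_2)$ | $(\xi_2,\xi_1)$ | $(\xi_1,\xi_1+\xi_2)$ |

Any invertible linear map on two bits takes at most three CX gates on the coupler between $V$ and $L$. Three layers therefore suffice, at any boundary, to put code 1 on the vertices and code 2 on the links.

### C. The stabilizer round

In round $t$, the plaquette rows $y\equiv t$ are *active*. They divide each chain into *pairs*, with a lower site $(x,y)$ and an upper site $(x,y+1)$. The four qubits of a pair form a path $q_0q_1q_2q_3$, where $q_0$ and $q_2$ are the vertices. An active check is a product of two *halves*, one on each of two neighbouring pairs.

Put $(a,b)=(\xi_1,\xi_2)$ if the lower site has $j=0$, and $(a,b)=(\xi_2,\xi_1)$ if it has $j=2$. Define $(a',b')$ for the upper site by the same rule. In both cases the path initially holds $(a,\,b,\,b',\,a'+b')$. Every pair runs the circuit in Table II.

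| Step | Chain gates | Rung gate | $q_0$ | $q_1$ | $q_2$ | $q_3$ |
|---|---|---|---|---|---|---|
| input | | | $a$ | $b$ | $b'$ | $a'+b'$ |
| 1 | $1\to2$ | | $a$ | $b$ | $b+b'$ | $a'+b'$ |
| 2 | $0\to1$ | $q_2\to$ ancilla | $a$ | $a+b$ | $b+b'$ | $a'+b'$ |
| 3 | $3\to2$ | ancilla $\to q_0$ | $a$ | $a+b$ | $a'+b$ | $a'+b'$ |
| 4 | $2\to3$ | | $a$ | $a+b$ | $a'+b$ | $b+b'$ |
| 5 | $1\to2$ | | $a$ | $a+b$ | $a+a'$ | $b+b'$ |
| 6 | $0\to1$ | $q_2\to$ ancilla | $a$ | $b$ | $a+a'$ | $b+b'$ |
| 7 | $2\to3$ | ancilla $\to q_0$ | $a$ | $b$ | $a+a'$ | $a+a'+b+b'$ |
| 8 | $1\to2$ | | $a$ | $b$ | $a+a'+b$ | $a+a'+b+b'$ |
| 9 | $0\to1$, $2\to3$ | | $a$ | $a+b$ | $a+a'+b$ | $b'$ |
| 10 | $1\to2$ | | $a$ | $a+b$ | $a'$ | $b'$ |

*Table II. The circuit on one pair. Arrows point from control to target. The last four columns give the action of the chain gates after each step. Each vertex couples to the ancilla on its own rung.*

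*Timing.* Chains with odd $x$ run one step late. Each ancilla therefore meets its two vertices in consecutive steps. On the clock of the even chains:

- an ancilla between upper sites is reset to $|0\rangle$ at steps 1 and 5, and measured in $Z$ at steps 4 and 8;
- an ancilla between lower sites is reset to $|+\rangle$ at steps 2 and 6, and measured in $X$ at steps 5 and 9.

*Edges of the patch.* If one site of a pair is absent, we omit the gates touching it. Table II stays valid with that site's variables deleted. A rung whose active plaquette is not a check stays idle. When a pad check is active, the pad has no partner and its rung is idle. We then measure both of its qubits nondestructively at step 5, in $Z$ for an upper pad and in $X$ for a lower pad.

**Proposition 1.** *Round $t$ measures all active checks of both codes and leaves the sites in the frames of boundary $t+1$. It uses fewer than $15d^2$ CX gates. Rounds repeat every nine steps, including measurement and reset.*

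*Proof.* Commute each rung gate back through the chain gates to the start of the round.

At steps 2 and 6, $q_2$ holds $b+b'$ and $a+a'$. These rung gates therefore couple to $Z_bZ_{b'}$ and $Z_aZ_{a'}$.

At step 3, flipping $q_0$ alone is the same as flipping all of $a,b,a',b'$. At step 7, it is the same as flipping $a$ and $a'$. These rung gates therefore couple to $X_aX_bX_{a'}X_{b'}$ and $X_aX_{a'}$.

The four operators commute, and they generate the halves of both codes. The two ends of a rung lie in the same row, so they use the same $a$ and $b$. The two outcomes on a rung thus give the corresponding check of both codes. Pad checks are measured directly.

The last row of Table II lowers $j$ by one modulo 4 on both sites, as required. A complete pair uses $11+4$ gates and a lone site at most six, which gives fewer than $15d^2$ in total.

Step 10 acts on $q_1$ and $q_2$. Step 1 of the next round joins $q_3$ to the $q_0$ of the pair above. These steps can run together, and the ancilla operations occupy only steps 1 to 9. ∎

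Each code thus yields $d^2-1$ check outcomes per round on average, the same rate as the 3CX code. Appendix B shows that eleven chain gates is the minimum for this design.

## III. Entangling logical qubits with transversal CXs

### A. Preparation, gates and readout

An *experiment* has three parts.

1. Prepare every core site in the same state of $(\xi_1,\xi_2)$. This state is $|00\rangle$, $|{+}{+}\rangle$ or $|{+}0\rangle$, up to CX gates. Prepare upper pads in $|00\rangle$ and lower pads in $|{+}{+}\rangle$.
2. Run $T\ge1$ rounds. At any boundary, an invertible linear map of $(\xi_1,\xi_2)$ may be applied to every site. Such maps include the transversal CX in either direction, and take at most three steps.
3. Read out by reversing a preparation of the kind in part 1, with measurements in place of resets.

Preparation and readout need at most one CX per site in any frame. In particular, the site state $|00\rangle+|11\rangle$ is a physical Bell pair in frames 0 and 2, and is $|{+}0\rangle$ in frames 1 and 3. Preparing it on the core gives the logical Bell state. The reverse operation reads the logical $X_1X_2$ and $Z_1Z_2$ in the same shot.

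### B. Detectors during the transversal CX gate

A *layer* is a choice of site operator among $Z_1,Z_2,Z_1Z_2$ or among $X_1,X_2,X_1X_2$. We describe $Z$ layers; $X$ layers are analogous. Building checks and logical lines from the chosen operator gives one copy of the $Z$ structure of Sec. II A. The value of each check is one of its two recorded outcomes, or their sum.

Consider a logical observable obtained at readout. Follow its site operator backwards through the transversal gates, which permute the three $Z$ layers. We call the observable *deterministic* if the resulting operator stabilizes the prepared core sites.

Each $Z$ check of this evolving layer has a sequence of values: zero at preparation, one outcome in every second round, and a final value computed from the readout. A *detector* is the sum of two consecutive values. All detectors vanish without faults. We decode each observable from the detectors of its own layer, as in Refs. [12, 13].

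## IV. Circuit distance and threshold

A *location* is a CX, reset, measurement or idle step. A faulty location applies an arbitrary Pauli operator to its qubits and may flip its measurement outcome. We assume that any $k$ given locations are all faulty with probability at most $p^k$. This includes independent circuit-level depolarizing noise.

An $X$ error on a site counts in a $Z$ layer if it anticommutes with that layer's site operator. There are three kinds of *elementary error*:

- **(a)** $X$ on one site at a boundary;
- **(b)** $X$ on both sites of a pair in a given round;
- **(c)** a flip of one check outcome.

An error of kind (b) commutes with the active checks, so it may be placed at either end of its round.

**Lemma 2.** *In any layer, each single fault acts as at most one elementary error. Each elementary error can arise from at most 60 locations.*

The lemma is proved in App. A. It is not automatic, because the two outcomes on a rung are taken at different times while the codes are mixed. A fault between those times could in principle act as (b) and (c) together and trigger four detectors. The order of gates in Table II excludes this.

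*The decoding graph.* Each site lies in two $Z$ plaquettes, and the two sites of a pair share one of them. Every elementary error therefore triggers at most two detectors. We take the detectors as vertices and the elementary errors as edges, attaching missing endpoints to one boundary vertex.

A detector spans at most two boundaries and one inactive round. It meets at most eight edges of kind (a), four of kind (b) and two of kind (c), so its degree is at most 14. The number of edges is at most

$$N=4d^2(T+1).$$

The decoder finds a smallest edge set with the observed detector values, using minimum-weight perfect matching.

**Theorem 3.** *Consider any experiment and any deterministic observable.*

1. *The least number of faults that flips the observable without triggering a detector of its layer is exactly $d$.*
2. *Let $p<p_0=1/40560$ and $r=\sqrt{p/p_0}$. The decoded observable is wrong with probability at most*

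$$\varepsilon=\frac{4}{13}\,d^2(T+1)\,\frac{r^{d}}{1-r}.\tag{1}$$

*Proof.* Suppose that a set of edges triggers no detector. Summing the detectors of each check shows that the accumulated error on the sites has trivial syndrome. It therefore has the same parity on all $d$ logical lines.

If the set flips the observable, this parity is odd on every line. By (L), an elementary error meets at most one line, so the set has at least $d$ edges. Lemma 2 then requires at least $d$ faults. Conversely, $d$ readout faults along a logical line of the opposite type suffice. This proves part 1.

For part 2, let $E$ be the set of edges produced an odd number of times, and let $C$ be the decoder's output. Their symmetric difference splits into edge-disjoint simple cycles. If decoding fails, one such cycle $\Gamma$ flips the observable, so its length $\ell$ is at least $d$. Changing $C$ along $\Gamma$ cannot make $C$ smaller. Hence at least $k=\lceil\ell/2\rceil$ edges of $\Gamma$ lie in $E$.

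There are at most $N\,13^{\ell-1}$ simple cycles of length $\ell$. To count them, start at the boundary vertex if the cycle contains it, and at any edge otherwise. Each later edge then has at most 13 choices.

There are at most $2^\ell$ ways to choose $k$ edges of a cycle. By Lemma 2, these edges require $k$ distinct faults, each among 60 locations. This has probability at most $(60p)^k$. The failure probability is therefore at most

$$\sum_{\ell\ge d}N\,13^{\ell-1}\,2^\ell\,(60p)^{\ell/2}=\frac N{13}\sum_{\ell\ge d}r^\ell=\varepsilon,$$

since $26^2\cdot60=40560$. The argument for $X$ layers is the same. ∎

## V. Fidelity of logical Bell states

We use the figures of merit of Ref. [6]. Prepare the logical Bell state, run $T$ rounds and perform the Bell readout. Both $X_1X_2$ and $Z_1Z_2$ are deterministic. Let $s_X,s_Z=\pm1$ be their decoded values, so that $Y_1Y_2$ has the value $-s_Xs_Z$. The fidelity is

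$$\mathcal F_{\rm Bell}=\tfrac14\big(1+\langle XX\rangle-\langle YY\rangle+\langle ZZ\rangle\big)=\Pr[s_X=s_Z=1].$$

Theorem 3 and a union bound give the main result.

**Corollary 4.** *For $p<p_0$, without post-selection,*

$$1-\mathcal F_{\rm Bell}\le\frac{8}{13}\,d^2(T+1)\,\frac{(p/p_0)^{d/2}}{1-\sqrt{p/p_0}}.\tag{2}$$

At fixed $p<p_0$, the infidelity thus vanishes exponentially in $d$ for any storage time polynomial in $d$.

The correlations can also be measured without disentangling the pair. Reading both codes in $Z$ gives $\langle ZZ\rangle\ge1-2\varepsilon$, and reading both in $X$ gives $\langle XX\rangle\ge1-2\varepsilon$.

The largest CHSH value of a two-qubit state is $2\sqrt{m_1+m_2}$, where $m_1,m_2$ are the two largest eigenvalues of $R^{\mathsf T}R$ and $R$ is its Pauli correlation matrix [16]. We have $m_1+m_2\ge\langle XX\rangle^2+\langle ZZ\rangle^2$. The inferred CHSH value is therefore at least $2\sqrt2\,(1-2\varepsilon)$, which tends to the quantum maximum. As in Ref. [6], this value is inferred from Pauli correlations and is not a direct Bell test.

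## VI. Conclusion

The link qubits of a heavy-hex surface code can carry a second surface code of the same circuit distance. Compared with Ref. [6], this turns the pseudo-thresholds of the Bell pair into a threshold and roughly halves the CX count, with the same leading qubit count. Compared with Refs. [8, 9], it doubles the number of logical qubits, while the round grows from six or seven steps to nine. Compared with Ref. [10], it replaces lattice surgery within the pair by a gate of at most three steps at the same qubit density.

The improvement is to the protocol: we report no experiment or simulation and claim no measured fidelity. The value $p_0\approx2.5\times10^{-5}$ is a lower bound from counting. It is far below the numerical thresholds of 0.2–0.3% for related circuits [6, 8], and the actual threshold remains to be determined.

Our main round also measures each ancilla twice, whereas Ref. [6] has one measurement layer per round. On devices with slow readout, the variant in App. C may be preferable.

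## Appendix A: Propagation of single faults

We prove Lemma 2. Pauli errors propagate linearly, so the $X$ and $Z$ parts of a fault can be treated separately. Faults during preparation, transversal gates or readout act on one site and have kind (a).

*Ancillas.* On a $Z$ rung, an $X$ error on the ancilla flips one outcome. A $Z$ error is harmless before the first rung gate or after the second. Just after the first gate, it is equivalent to $Z$ on that gate's vertex, because the ancilla started in $|0\rangle$. The same holds on $X$ rungs with $X$ and $Z$ exchanged.

A fault on a rung gate is therefore an error on its own vertex, possibly with a flipped outcome on that rung. Faults on ancilla resets and measurements have kind (c).

*The $X$ part.* Only the gates $1\to2$ join the two sites of a pair. There are three cases.

1. *The location is on the upper site.* An $X$ error there never spreads to the lower site. In a given layer it leaves a possible $X$ on the upper site at boundary $t+1$, and a possible flip of the check on that site's rung. Each alone is elementary. Together they equal $X$ on that site at boundary $t$.

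2. *The location is on the lower site or is a gate $1\to2$, at step 6 or later.* No $Z$ rung gate follows. The fault equals an $X$ error on the pair at boundary $t+1$.

3. *The location is as in case 2, but at steps 1 to 5.* We move the error back to boundary $t$. It can cross only the $Z$ rung gate of step 2, which reads $b+b'$. By Table II, this parity is carried by the upper site after steps 2 to 5, and by $q_3$ alone after step 5. The only gate $1\to2$ in this interval is at step 5, and it does not touch $q_3$. The error therefore commutes with the parity and crosses the rung gate unchanged.

In cases 2 and 3, the error affects neither, one or both sites in a given layer. It is trivial or has kind (a) or (b).

*The $Z$ part.* A $Z$ error on the lower site never spreads to the upper site, so the argument of case 1 applies to it. Any other $Z$ error at step 7 or later moves forward to boundary $t+1$.

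Any other $Z$ error at steps 1 to 6 moves back to boundary $t$. It can cross only the $X$ rung gate of step 3, which couples to $X_aX_bX_{a'}X_{b'}$. This operator is $X$ on $q_0$ after steps 3 to 5, and $X$ on $q_0q_1$ after step 6. It commutes with errors on the upper site and with errors from the gate at step 5. The fault again equals an error on the pair at one boundary.

*Lone sites.* On a site without a partner, including a directly measured pad, errors stay on that site. They can flip only the active check containing it. The argument of case 1 applies.

*Counting.* A pair occupies $q_1,q_2$ for ten steps and $q_0,q_3$ for eight. Its eleven chain gates each use two of these 36 slots, so it has at most 25 locations, including its rung gates.

Operations at a boundary take at most three steps. Each qubit idles for at most two more, owing to the chain offset and the lost overlap of steps 10 and 1. This gives at most ten locations per site.

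An error of kind (a) can come from two pairs and one boundary operation, giving at most 60 locations. Kind (b) comes from one pair, giving at most 25. Kind (c) comes from two pairs and four ancilla operations, giving at most 54. ∎

## Appendix B: Eleven chain gates are necessary

**Proposition 5.** *Consider a CX circuit on the path $q_0q_1q_2q_3$. Suppose that it starts and ends with the lower site on $q_0q_1$ and the upper site on $q_2q_3$, in arbitrary frames. Suppose that two different $X$ halves appear as $X_{q_0}$, and two different $Z$ halves appear as $Z_{q_2}$, at some times. Then the circuit has at least eleven gates.*

Here the halves are those of the three $X$ layers and the three $Z$ layers. The proposition concerns this design only; it is not a bound on all heavy-hex circuits.

*Proof.* Write the space of bit flips of the two sites as $U\oplus U'$, with both summands equal to $\mathbb F_2^2$. Let $D=\{(u,u)\}$. At any time, let $e_i$ be the flip produced by $X_{q_i}$, and let $z_i$ be the dual basis. A gate $i\to j$ adds $e_j$ to $e_i$ and adds $z_i$ to $z_j$.

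An $X$ half appears when $e_0\in D$. A $Z$ half appears when $z_2$ vanishes on $D$.

*At least three gates $0\to1$.* Only these gates change $e_0$. It starts in $U$, visits two elements of $D$ and returns to $U$.

*At least one gate $2\to3$ and one gate $3\to2$.* Without the first, $z_3$ is constant and vanishes on both $U$ and $D$, which is impossible. Without the second, $e_3\in U'$ is constant and is annihilated by two different $Z$ halves. It would then lie in $D$, which is also impossible.

*At least four gates $1\to2$.* Only these gates change $\Pi={\rm span}(e_0,e_1)$, and each change preserves a line. With at most three, $\Pi$ runs through $U,\Pi_1,\Pi_2,U$, where each $\Pi_i$ meets $U$ and so meets $D$ in at most a line.

The two $X$ halves require $\Pi_1\cap D$ and $\Pi_2\cap D$ to be different lines. The two $Z$ halves require $\Pi_1+D\ne\Pi_2+D$, because $\Pi+D=\ker z_2$ whenever a $Z$ half appears.

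Three planes that meet pairwise in lines either share a line or lie in a common three-dimensional space. If they share a line $\lambda\subset U$, then $\Pi_1+D=\lambda+D=\Pi_2+D$. If they lie in a common space $H\supset U$, then $\Pi_1\cap D=H\cap D=\Pi_2\cap D$. Both cases are excluded.

We have now accounted for nine gates. Assume that there are at most ten. A gate $2\to1$ changes ${\rm span}(e_2,e_3)$, and a second would be needed to restore it. So there are no such gates.

It follows that $\Pi$ is the graph of a linear map $B$, which is zero at the start and the end. Write

$$e_0=(v,Bv),\qquad e_1=(w,Bw),\qquad e_2=(0,v').$$

A gate $1\to2$ adds $v'$ to $Bw$ and leaves $Bv$ unchanged. The vectors $v$, $w$ and $v'$ change only under $0\to1$, $1\to0$ and $2\to3$, respectively. The $X$ half $(u,u)$ appears when $v=u$ and $Bu=u$.

*Case 1: exactly one gate $2\to3$.* Then $v'$ takes two independent values $u_1,u_2$ in turn. Since $B$ returns to zero, it also vanishes at the switch. The half $(u_1,u_1)$ must appear before the switch, and $(u_2,u_2)$ after it.

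In each part, $Bu_i$ goes from $0$ to $u_i$ and back, and it changes only while $v\ne u_i$. So $v$ must enter and leave both $u_1$ and $u_2$, which takes at least four gates $0\to1$.

With exactly four, $v$ passes from $u_1$ through $u_1+u_2$ to $u_2$. This needs two different values of $w$, and hence a gate $1\to0$. The first coupler therefore carries at least five gates, and the total is at least $5+4+2=11$.

*Case 2: at least two gates $2\to3$.* The circuit then has exactly three gates $0\to1$, four $1\to2$, two $2\to3$ and one $3\to2$. Thus $w$ is fixed, and $v$ takes values $\alpha,\beta,\alpha,\beta$ in four intervals. The $X$ halves appear in the second and third intervals.

The vector $B\beta$ must become $\beta$ in the first interval and return to zero in the third. The vector $B\alpha$ must become $\alpha$ in the second and return to zero in the fourth. Each interval therefore contains exactly one gate $1\to2$, with $v'=\beta,\alpha,\beta,\alpha$ in turn. This needs three gates $2\to3$, a contradiction. ∎

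## Appendix C: One measurement layer per round

**Proposition 6.** *On the same $5d^2-3$ qubits, a round can be run with one measurement layer, no resets and fewer than $24d^2$ CX gates. The circuit distance is still $d$, and Theorem 3 and Corollary 4 hold with different constants.*

*Proof.* Let $S$ be the linear map of the CX from $V$ to $L$, and let $W$ be the swap. Choose time-independent frames with

$$F(x,y+1)=S\,F(x,y),\qquad S\,F(x+1,y)=W\,S\,F(x,y),$$

where the second condition is imposed across rungs. Such frames exist. They have period two in $y$, and all rungs between two given chains lie in rows of equal parity, so they can be chosen chain by chain.

*Folding.* On each pair, apply $1\to2$, then $0\to1$ and $2\to3$, then $1\to2$. The physical bit vectors $(z,z')$ of the two sites become $(Sz,\,Sz'+z)$. This is a CX from the lower to the upper site in both codes, followed by the change of frame $F\mapsto SF$. On a lone site, apply only $S$. All $X$ halves now lie on lower sites and all $Z$ halves on upper sites.

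*Measuring.* A rung and its two sites form a path $L_1V_1cV_2L_2$, where the subscripts here denote the left and right site. The two frames differ by $W$. On a $Z$ rung, the checks are therefore $Z_{L_1}Z_{V_2}$ and $Z_{V_1}Z_{L_2}$. Apply

$$c\to V_1,\quad c\to V_2,\quad V_1\to c,\quad V_2\to c,\quad c\to V_1,\quad c\to V_2,\quad V_1\to L_1,\quad V_2\to L_2 .$$

The first six gates exchange the values of $V_1$ and $V_2$, whatever the value of $c$. The last two place the checks on $L_1$ and $L_2$.

Measure these two qubits nondestructively in $Z$, and then undo the eight gates and the folding. On an $X$ rung, reverse every arrow and measure in $X$. Active pad checks are measured in the same layer. The gate count is at most $4(2d^2-1)+16(d^2-1)<24d^2$.

*Faults.* The complete rung circuit acts trivially on $c$, so errors left on $c$ are harmless. A fault before the measurement layer moves back to boundary $t$, and a fault after it moves forward to boundary $t+1$. A measurement fault is an outcome flip, an error just after the measurement, or both. The last case equals an error just before the measurement.

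Faults in the folding or its inverse act on one pair. For faults in a rung circuit, consider the $X$ part in a fixed layer.

- On an $X$ rung, an error on one end becomes $X$ on that end's pair, or on that site alone if it has no partner. Errors on both ends give the $X$ check, which has no effect.
- On a $Z$ rung, the error stays on one or both ends.

The $Z$ part is dual. The only new elementary error is therefore $X$ on both ends of a $Z$ rung. These ends share a $Z$ plaquette, so the error triggers at most two detectors. By (L), it meets at most one logical line.

The detector degree and the number of locations per edge remain bounded independently of $d$ and $T$. The proof of Theorem 3 then applies with these bounds in place of 14 and 60, and with a constant multiple of $N$. ∎
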